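\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title{\textbf{Distinguishing the groups in two parafree families\\ by their actions on trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the groups $G_{m,n}=\langle x,y,z\mid x=[z^m,x][z^n,y]\rangle$ with $m\ne 0$, $n>0$, and $H_{m,n}=\langle x,y,z\mid x=[x^m,z^n][y,z]\rangle$ with $m,n>0$. Chen proved, by computing in ${\rm GL}(2,\mathbb{C})$-character varieties, that in each family the group determines the pair $(m,n)$. We give a short proof that covers both families at once. Every isomorphism preserves a certain free subgroup of rank two up to conjugacy, and the parameters can then be read off from a cyclic word.
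\end{abstract}

\section{Introduction}

Write $[x,y]=x^{-1}y^{-1}xy$, and consider Baumslag's groups
\begin{align*}
G_{m,n}&=\langle x,y,z\mid x=[z^m,x][z^n,y]\rangle, \\
H_{m,n}&=\langle x,y,z\mid x=[x^m,z^n][y,z]\rangle.
\end{align*}
They are {\it parafree} in the sense of \cite{Ba67,Ba69}: each is residually nilpotent and has the same lower central quotients as a free group, here of rank two. So nilpotent quotients cannot tell them apart.

Finitely many of these groups were separated in \cite{BCH04,LL94} by counting homomorphisms to finite groups, and infinite parts of the $G$ family were treated in \cite{FRS97,HK20}. Chen \cite{Ch20} settled both families. He determined, through a case analysis with explicit matrices, the irreducible two-dimensional representations at which the first cohomology jumps, and recovered $m,n$ from the topology of this locus and of its determinant map. Later, Linton \cite{Li22} showed that isomorphism of parafree one-relator groups is decidable; this applies to any given pair of groups, but does not by itself classify an infinite family.

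We give a new proof of Chen's two theorems.

\begin{thm}\label{thm:G}
Let $m,m'\ne 0$ and $n,n'>0$. Then $G_{m,n}\cong G_{m',n'}$ only when $(m,n)=(m',n')$.
\end{thm}

\begin{thm}\label{thm:H}
Let $m,m',n,n'>0$. Then $H_{m,n}\cong H_{m',n'}$ only when $(m,n)=(m',n')$.
\end{thm}

Both are special cases of one statement. For integers $k,r>0$ and $p,q\ne 0$, put
$$\Gamma(k,r;p,q)=\langle w,y,z\mid y^{-1}z^ky=z^pw^{-r}z^qw^{r+1}\rangle.$$

\begin{thm}\label{thm:main}
$\Gamma(k,r;p,q)\cong\Gamma(k',r';p',q')$ if and only if $k=k'$, $r=r'$ and $\{p,q\}=\{p',q'\}$.
\end{thm}

The plan is as follows. Let $g=\gcd(p,q)$. The subgroup $F=\langle z^g,w\rangle$ is free, and we show that it fixes a vertex whenever $\Gamma(k,r;p,q)$ acts on a tree with cyclic edge stabilizers. Hence isomorphisms preserve $F$ up to conjugacy, and it remains to compare two cyclic words in $F$. No representations are computed, and no values of the parameters need separate treatment.

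Apart from elementary Bass--Serre theory \cite{Se80}, we use two classical facts about free groups.
\begin{itemize}
\item[(N)] (Nielsen \cite{Ni17}; see \cite[Section I.4]{LS77}.) If two ordered bases of a free group of rank two have the same image in the abelianization, then they differ by an inner automorphism.
\item[(S)] (Shenitzer \cite{Sh55}; see also \cite{Ca12}.) If a finitely generated free group is an amalgamated product $A\ast_CB$ with $C$ cyclic, then $C$ is a free factor of $A$ or of $B$.
\end{itemize}

The idea of recognizing a vertex group by the fact that it fixes a point in every cyclic splitting belongs to JSJ theory \cite{GL17,RS97}. The count in Lemma \ref{lem:three} is a Whitehead graph argument of the kind developed by Cashen and Macura \cite{CM11} for line patterns; in our case the Whitehead graph contains the complete graph on four vertices. The forest $Y$ in Lemma \ref{lem:rigid} is modeled on the fibers of Guirardel's core \cite{Gu05}. We borrow these ideas, but use no theorem from these four works.

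\begin{nota}
Trees are simplicial, and groups act on them without inverting edges. The trivial group counts as cyclic. An element is {\it elliptic} if it fixes a vertex. Otherwise it is {\it hyperbolic} and translates along a unique line, its {\it axis}, which is also the axis of its nonzero powers.

We say that a subgroup $\langle h\rangle$ {\it crosses} an edge $e$ if $h$ is hyperbolic and its axis contains $e$. For a hyperbolic $h$ and any vertex $P$, this holds if and only if $e$ separates $h^iP$ from $h^{-i}P$ for all large $i$.

An element of a free group is {\it primitive} if it belongs to a basis. We write $\sim$ for conjugacy in the free group $F$.
\end{nota}

\section{The free group $F$}\label{sec:F}

Throughout this section, $F$ is the free group on $s,w$, and
$$v=s^aw^{-r}s^bw^{r+1},$$
where $r>0$ and $a,b$ are coprime nonzero integers. The images of $s$ and $v$ form a basis of the abelianization $F^{\rm ab}$. In particular, neither $s$ nor $v$ is a proper power.

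\begin{lem}\label{lem:word}
{\rm(i)} The element $v$ is not primitive.

{\rm(ii)} Let $(s,u)$ be a basis of $F$, and write the conjugacy class of $v$ as a reduced cyclic word in $s,u$. This word has $2r+1$ letters $u^{\pm1}$. Their sign changes exactly twice around the word, and the powers of $s$ standing at the two changes are $s^a$ and $s^b$.
\end{lem}

\begin{proof}
(i) Put $v_0=s^{a+b}w$. A basis $(v,u)$ would have the same image in $F^{\rm ab}$ as one of the bases $(v_0,v_0^ts^{\pm1})$, $t\in\mathbb{Z}$. Then $v\sim v_0$ by (N). But $v$ and $v_0$ are cyclically reduced, and $v$ is longer.

(ii) For some $t\in\mathbb{Z}$ and $\epsilon=\pm1$, the bases $(s,w)$ and $(s,s^tu^\epsilon)$ have the same image in $F^{\rm ab}$. By (N),
$$v\sim s^a(s^tu^\epsilon)^{-r}s^b(s^tu^\epsilon)^{r+1}=s^aU_r^{-1}s^bU_{r+1}, \qquad \text{where}\quad U_i=u^\epsilon(s^tu^\epsilon)^{i-1}.$$
The last word is cyclically reduced and has the stated form.
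\end{proof}

\subsection{$s$ and $v$ elliptic}

\begin{lem}\label{lem:elliptic}
Suppose $F$ acts on a tree with cyclic edge stabilizers, and $s,v$ are elliptic. Then $F$ fixes a vertex.
\end{lem}

\begin{proof}
Assume not. Being finitely generated, $F$ then has a hyperbolic element. Choose an edge on its axis and collapse all edges outside the orbit of this edge. This splits $F$ over a cyclic group $C$, either as an HNN extension or as $A\ast_CB$ with $A\ne C\ne B$, and each of $s,v$ is conjugate into a vertex group. An HNN extension would give a surjection $F\to\mathbb{Z}$ killing $s$ and $v$, which is impossible because they generate $F^{\rm ab}$.

So $F=A\ast_CB$. By (S) we may assume $B=C\ast D$, whence $F=A\ast D$ with both factors nontrivial. As $F$ has rank two, there is a basis $(c,u)$ with
$$A=\langle c\rangle, \qquad B=\langle c^j,u\rangle, \qquad j\ne\pm1.$$
Since $v$ is neither primitive nor a proper power, it is not conjugate into $A$, so it is conjugate into $B$. Since $B$ does not surject onto $F^{\rm ab}$, the element $s$ must be conjugate into $A$. After conjugating the splitting and possibly inverting $c$, we have $c=s$. Thus $v$ is conjugate into $\langle s^j,u\rangle$, and Lemma \ref{lem:word}(ii) gives $a,b\in j\mathbb{Z}$. This contradicts $\gcd(a,b)=1$.
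\end{proof}

\subsection{$s$ and $v$ hyperbolic}

\begin{lem}\label{lem:three}
Suppose $F$ acts on a tree $S$, and $s,v$ are hyperbolic. Let $e$ be an edge that has trivial stabilizer and is crossed by some cyclic subgroup of $F$. Then at least three subgroups conjugate to $\langle s\rangle$ or $\langle v\rangle$ cross $e$.
\end{lem}

\begin{proof}
Let $X$ be the Cayley tree of $F$ with respect to $s,w$. In this proof, a {\it line} means the axis in $X$ of a conjugate of $s$ or $v$. The word $v^2$ contains $w^2$, $ws^aw^{-1}$ and $w^{-1}s^bw$. So every reduced word of length two, or its inverse, occurs in $s^2$ or $v^2$. In other words,
\begin{equation}\label{eq:turn}
\text{any two adjacent edges of $X$ lie on a common line.}
\end{equation}

Fix a vertex $P$ of $S$. Color each vertex $f\in F$ of $X$ black or white, according to the side of $e$ that contains $fP$. If $f$ differs in color from $fs$ or from $fw$, then $f^{-1}e$ lies in $[P,sP]\cup[P,wP]$. The map $f\mapsto f^{-1}e$ is injective, so only finitely many edges of $X$ have endpoints of different colors. Each ray in $X$ is therefore eventually of one color. Call a line {\it good} if its two ends have different colors. If the axis of $h$ in $X$ is a good line, then $\langle h\rangle$ crosses $e$. Hence it is enough to find three good lines.

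A {\it branch} is a component of the complement of an open edge in $X$. It consists of a root vertex joined to three smaller branches, its {\it children}. Call a branch {\it mixed} if it has infinitely many vertices of each color. In any other branch all but finitely many vertices have the same color, which we call the color of the branch.

Mixed branches exist: if $\langle h\rangle$ crosses $e$, take a branch containing the axis of $h$ in $X$. Moreover, every mixed branch contains a minimal one. Indeed, an infinite strictly descending chain of branches has empty intersection, while each mixed branch contains one of the finitely many edges with endpoints of different colors.

Let $\mathcal{B}$ be a minimal mixed branch. Two of its children have one color, and the third has the other. Applying (\ref{eq:turn}) at the root gives two good lines inside $\mathcal{B}$. If the complementary branch is mixed, it contains two more good lines for the same reason. If not, its color differs from that of some child of $\mathcal{B}$, and (\ref{eq:turn}) gives a third good line, running from that child into the complementary branch.
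\end{proof}

\section{The $G$ and $H$ families}

Let $\Gamma=\Gamma(k,r;p,q)$ and $g=\gcd(p,q)>0$. Define $F$ and $v$ as in Section \ref{sec:F}, with $a=p/g$ and $b=q/g$. Then
\begin{equation}\label{eq:splitting}
\Gamma=\langle s,w,y,z\mid s=z^g,\ v=y^{-1}z^ky\rangle.
\end{equation}
This is the fundamental group of a graph of groups with two vertices, carrying $F$ and $\langle z\rangle$, joined by two edges with infinite cyclic groups; $y$ is the stable letter.

Let $T$ be the Bass--Serre tree, and $O$ the vertex with stabilizer $F$. There are two orbits of edges, and every edge has one endpoint in the orbit $\Gamma O$. The stabilizers of the edges at $O$ are exactly the conjugates in $F$ of $\langle s\rangle$ and $\langle v\rangle$. As $F$ is not cyclic, it fixes no vertex other than $O$.

\subsection{$z$ is elliptic}

\begin{lem}\label{lem:rigid}
Suppose $\Gamma$ acts on a tree $S$ with cyclic edge stabilizers. Then $z$ is elliptic, and $F$ fixes a vertex of $S$.
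\end{lem}

\begin{proof}
If $z$ is elliptic, then so are $s$ and $v$ by (\ref{eq:splitting}), and Lemma \ref{lem:elliptic} applies.

Assume that $z$ is hyperbolic on $S$. Then so is every nontrivial element that fixes an edge of $T$. Choose an edge $e$ of $S$ on the axis of $z$, and let $C$ be its stabilizer. Let $Y\subset T$ be the union of the closed edges whose stabilizers cross $e$. This is a nonempty $C$-invariant forest, and it has two properties.

\smallskip
(a) {\it The group $C$ acts freely on the edges of $Y$, with finitely many orbits.}

The action is free because the elements of $C$ are elliptic on $S$. Let $d$ be an edge of $T$, with stabilizer $\langle h\rangle$. For $\gamma\in\Gamma$, the edge $\gamma d$ lies in $Y$ exactly when $\gamma^{-1}e$ lies on the axis of $h$. This axis has finitely many edges modulo $\langle h\rangle$. If $\gamma_1^{-1}e=h^i\gamma_2^{-1}e$, then $\gamma_1h^i\gamma_2^{-1}$ lies in $C$ and sends $\gamma_2d$ to $\gamma_1d$. So each of the two $\Gamma$-orbits of edges meets $Y$ in finitely many $C$-orbits.

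\smallskip
(b) {\it A vertex $Q$ of $Y$ with trivial stabilizer in $C$ has valence at least two in $Y$, and at least three if $Q\in\Gamma O$.}

If $Q=\gamma O$, then $\gamma^{-1}e$ has trivial stabilizer in $F$, and we apply Lemma \ref{lem:three} to this edge. If $Q\notin\Gamma O$, then the stabilizer of $Q$ in $\Gamma$ is cyclic. The stabilizers of the edges at $Q$ then share one axis in $S$, so all these edges lie in $Y$, and there are at least two of them.

\smallskip
Since $C$ is cyclic, it either fixes a vertex of $T$ or translates along an axis in $T$. Let $L$ be such a vertex or this axis. By (a), there is a vertex $Q$ of $Y$ at maximal distance from $L$.

If $Q\notin L$, the only edge of $Y$ at $Q$ is the one pointing toward $L$. The stabilizer of $Q$ in $C$ fixes this edge, so it is trivial by (a). This contradicts (b).

Hence $Y\subset L$. Then $L$ is an axis, on which $C$ acts freely, and all vertices of $Y$ have valence at most two in $Y$. Since $Y$ has a vertex in $\Gamma O$, this again contradicts (b).
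\end{proof}

\subsection{The result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Passing from the generators $w,y,z$ to $w^{-1},yw^{-r-1},z^{-1}$ interchanges $p$ and $q$ in the defining relation. So the conditions are sufficient.

Conversely, identify $\Gamma$ with $\Gamma(k',r';p',q')$ through an isomorphism, and mark with a prime everything that comes from the second presentation. We may change the identification by inner automorphisms.

By Lemma \ref{lem:rigid}, $F$ fixes a vertex of $T'$. As $F$ is not cyclic, we may therefore assume $F\subset F'$. Likewise, $F'$ fixes a vertex of $T$. That vertex is fixed by $F$, so it is $O$. Thus $F=F'$.

By (\ref{eq:splitting}), $(s')^{k'}=y'(v')^{g'}(y')^{-1}$. So $(s')^{k'}$ fixes $O$ and $y'O$, while $(v')^{g'}$ fixes $O$ and $(y')^{-1}O$. Since $y'\notin F'=F$, each of these two elements fixes an edge at $O$, and is thus conjugate in $F$ to a power of $s$ or $v$. A nontrivial element of $F$ lies in a unique maximal cyclic subgroup, and none of $s,v,s',v'$ is a proper power in $F$. Hence each of $s',v'$ is conjugate in $F$ to one of $s^{\pm1},v^{\pm1}$. Now $s,s'$ are primitive, and $v,v'$ are not, by Lemma \ref{lem:word}(i). After a conjugation by an element of $F$, we obtain
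$$s'=s^\epsilon, \qquad v'\sim v^\delta, \qquad \epsilon,\delta\in\{\pm1\}.$$

The abelianization of $\Gamma$ is free abelian on the images of $y,z$, and also on those of $y',z'$. Written additively there, the two relations become $g'z'=\epsilon gz$ and $k'z'=\delta kz$. Since $g,g',k,k'$ are positive, it follows that
$$g=g', \qquad k=k', \qquad \epsilon=\delta.$$
Thus $v\sim(v')^\epsilon$. In the basis $(s,u)$ of $F$, where $u=w'$, we have
$$(v')^\epsilon=\begin{cases}
s^{a'}u^{-r'}s^{b'}u^{r'+1}, &\epsilon=1,\\
u^{-r'-1}s^{b'}u^{r'}s^{a'}, &\epsilon=-1.
\end{cases}$$
Both words are cyclically reduced, so Lemma \ref{lem:word}(ii) gives $r=r'$ and $\{a,b\}=\{a',b'\}$. Multiplying by $g=g'$ yields $\{p,q\}=\{p',q'\}$.
\end{proof}

The substitutions $w=z^mx$ and $u=yz$ below are those of \cite{Ch20}.

\begin{proof}[Proof of Theorem \ref{thm:G}]
The relation of $G_{m,n}$ is equivalent to $y^{-1}z^ny=z^nx^{-1}z^{-m}xz^mx$. With $w=z^mx$, the right side becomes $z^nw^{-1}z^{-m}w^2$, so
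$$G_{m,n}\cong\Gamma(n,1;n,-m).$$
If $G_{m,n}\cong G_{m',n'}$, Theorem \ref{thm:main} gives $n=n'$ and $\{n,-m\}=\{n,-m'\}$, whence $m=m'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
With $u=yz$, the relation of $H_{m,n}$ is equivalent to $u^{-1}z^{-1}u=z^{-n-1}x^{-m}z^nx^{m+1}$. Taking $x,u,z^{-1}$ as generators, we get
$$H_{m,n}\cong\Gamma(1,m;n+1,-n).$$
If $H_{m,n}\cong H_{m',n'}$, Theorem \ref{thm:main} gives $m=m'$ and $\{n+1,-n\}=\{n'+1,-n'\}$. Comparing the positive members gives $n=n'$.
\end{proof}

\begin{rmk}
In the ranges of Theorems \ref{thm:G} and \ref{thm:H}, the two families have no group in common. Indeed, by Theorem \ref{thm:main}, $G_{m,n}\cong H_{m',n'}$ would force $n=1$ and $1\in\{n'+1,-n'\}$, which fails for $n'>0$.
\end{rmk}

\end{document}
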